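\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\eps{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\base}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$k$-Median clustering under the Kullback--Leibler divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a linear time $(1+\eps)$-approximation algorithm for clustering $n$ probability distributions into a constant number of clusters under the Kullback--Leibler divergence. It works in any dimension and makes no assumption on the distributions. To our knowledge, the best earlier guarantee for arbitrary distributions was a factor of $O(\log n)$. The method is to restrict the centers to a small family, in which a sample mean is supplemented by a background vector that covers the mass missed by the sample. We also prove that when the number of clusters is part of the input, no constant factor is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$. For weighted inputs, the same holds for every polylogarithmic factor.
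\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the $k$-median problem for probability distributions, where a distribution pays its Kullback--Leibler (KL) divergence from its center. Chaudhuri and McGregor~\cite{CM08} gave an $O(\log n)$-approximation in 2008. In the same year, Ackermann, Bl\"omer and Sohler~\cite{ABS10} gave a $(1+\eps)$-approximation for constant $k$, provided that all probabilities are bounded away from zero. These results leave two questions. Is there an approximation scheme for constant $k$ on arbitrary distributions? Is there a constant factor approximation for arbitrary $k$? We answer the first positively (Theorem~\ref{thm:main}) and the second negatively, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). The running time of our scheme is doubly exponential in $1/\eps$, and we show that this is necessary even for $k=3$ (Theorem~\ref{thm:eps}). Table~\ref{table:results} compares these results with the best earlier ones known to us.

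\renewcommand{\arraystretch}{1.4}
\begin{table}[h]
\centering
\caption{Approximation of KL clustering for $n$ distributions on $d$ outcomes. Weights are $1$ except in the last row. The negative results assume $\mathrm{P}\ne\mathrm{NP}$.}
\label{table:results}
\begin{tabular}{|m{0.26\textwidth}|m{0.28\textwidth}|m{0.35\textwidth}|}
\hline
Setting & This paper & Earlier work\\
\hline
Constant $k$ and $\eps$ & $1+\eps$ in time $O(nd)$ & $O(\log n)$~\cite{CM08}; $1+\eps$ on domains bounded away from zero~\cite{ABS10}\\
\hline
Arbitrary $k$ & no constant factor & no approximation scheme~\cite{CL21}\\
\hline
Arbitrary $k$, weights in binary & no factor $(\log n)^{O(1)}$ & no approximation scheme~\cite{CL21}\\
\hline
\end{tabular}
\end{table}

The objective has a direct meaning. If items are described by their distributions over some outcome, then it measures the information about the outcome that is lost when each item is replaced by the name of its cluster. For this reason it is used to cluster words~\cite{PTL93,DMK03}, to quantize the output of a channel~\cite{KY14}, and to split nominal attributes in decision trees~\cite{LMP18}.

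The KL divergence is not symmetric and satisfies no approximate triangle inequality. It is infinite as soon as the center gives probability zero to an outcome that the input point uses. Sparse data, such as word counts, therefore fall outside the known approximation schemes. Nath and Taylor~\cite{NT20} faced a comparable obstacle for the Fr\'echet and Hausdorff distances, whose doubling dimension is unbounded. Their idea was to leave the input unrestricted and put the structure on the \emph{centers}: a small sample, an estimate of the scale, and a cover of the restricted centers at that scale together give a short list of candidates. We follow them in restricting the centers, and our candidates also involve a sample and a scale. In our case the restriction loses only a factor $1+\eps$, so the guarantee holds against unrestricted centers.

\paragraph{Problem definition.}
For $a,b\ge0$ let $\varphi(a,b)=a\ln(a/b)-a+b\ge0$, where $\varphi(0,b)=b$, and $\varphi(a,0)=\infty$ if $a>0$. For $u,v\in\reals^d_{\ge0}$ let
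\[
D(u,v)=\sum_{x=1}^d\varphi(u_x,v_x).
\]
On probability vectors this is the \textbf{\emph{KL divergence}}. The input of \textbf{\emph{KL clustering}} is an integer $k$ and a multiset $P$ of $n$ probability vectors in $\reals^d$, with positive integer weights $w_p$ of sum $N$. The goal is a set $C$ of at most $k$ probability vectors that minimizes
\[
\cost(C)=\sum_{p\in P}w_p\,D(p,C),\qquad\text{where } D(p,C)=\min_{c\in C}D(p,c).
\]
We write $\opt$ for the minimum. In running times, arithmetic operations, square roots and logarithms have unit cost.

\paragraph{Challenges and ideas.}
A small sample from a cluster does not determine a good center. If the cluster consists of point masses on distinct outcomes, the sample says nothing about the outcomes that it did not hit. Adding a little of the uniform distribution to the sample mean makes the cost finite, but can lose a factor that grows with $d$.

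We split the task in two. First, the mean of $s$ samples is close to the true mean in squared Hellinger distance. The error is $O(1/\log s)$ times the average KL cost of the cluster, because mass that is too rare to be sampled already pays a factor of about $\log s$ in the optimum. Second, a rough clustering supplies $k+1$ vectors whose sum, suitably scaled, covers the missing mass of any cluster in every coordinate. After we add a small multiple of this sum to the sample mean, the KL error exceeds the Hellinger error by a factor of only $O(\log(k/\eps))$. A sample with $\log s$ of order $\eps^{-1}\log(k/\eps)$ then suffices.

A restricted center thus has a location and a scale. The hardness proof shows that choosing the scales is difficult even if the locations are essentially given.

\paragraph{Previous work.}
Banerjee et al.~\cite{BMDG05} developed Lloyd's method for Bregman divergences, which include the KL divergence. Optimal clusters are separated by hyperplanes, which gives a polynomial time exact algorithm when both $k$ and $d$ are constant~\cite{BDKN92}. The schemes of~\cite{ABS10,AB09} allow any $d$. They need a domain on which the divergence is within a bounded factor of a squared Euclidean distance, and their running time depends exponentially on that factor. The algorithm of~\cite{CM08} needs no such condition. It solves $k$-means under the Hellinger distance, which is also our first step. With weights, its ratio is $O(\log N)$.

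A related objective, the entropy impurity, adds the entropies of the input points to the KL cost and is therefore easier to approximate. It has a constant factor approximation for $k=2$~\cite{LMP18} and an $O(\log^2\min\{k,d\})$-approximation in general~\cite{CLM19}. On the negative side, KL clustering is NP-hard~\cite{ABS11} and APX-hard~\cite{CL21}.

Several of our tools are known. Mixing with a background distribution in order to pass from Hellinger to KL bounds is classical in density estimation, see~\cite{YB99}. The simulation of a sample from an unknown cluster in Lemma~\ref{lem:base} is the technique of Bhattacharya, Jaiswal and Kumar~\cite{BJK18}, and Lemma~\ref{lem:select} is sensitivity sampling~\cite{LS10}.

\section{Preliminaries and an overview}
\label{sec:prelim}

We collect the properties of the divergence that we need, define the restricted centers, and state the algorithm. Inequalities between vectors, and square roots of vectors, are taken coordinate by coordinate.

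\paragraph{Means and the Hellinger distance.}
Let $A\subseteq P$ have weight $W$ and weighted mean $\mu$. Expanding the logarithms gives, for every $c\in\reals^d_{\ge0}$, the identity~\cite{BMDG05}
\begin{equation}
\label{eq:mean}
\sum_{p\in A}w_pD(p,c)=\sum_{p\in A}w_pD(p,\mu)+W\,D(\mu,c).
\end{equation}
We may therefore use centers that are not probability vectors, since replacing them by the means of their clusters does not increase the cost. The cost of a \emph{partition} is its cost with the means as centers.

Let $\sigma(u,v)$ be the vector with coordinates $(\sqrt{u_x}-\sqrt{v_x})^2$. The \textbf{\emph{squared Hellinger distance}} is $H(u,v)=\|\sigma(u,v)\|_1=\|\sqrt u-\sqrt v\|_2^2$. It is jointly convex, and
\begin{equation}
\label{eq:tri}
H(u,v)\le\|u-v\|_1,\qquad H(u,v)\le 2H(u,u')+2H(u',v),\qquad u\le 2v+2\sigma(u,v).
\end{equation}
The following comparison is standard~\cite{BM98}. Appendix~\ref{app:compare} proves it for unnormalized vectors.

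\begin{lemma}
\label{lem:compare}
For all $u,v\in\reals^d_{\ge0}$ we have $H(u,v)\le D(u,v)$. If $u\le Mv$ for some $M\ge1$, then $D(u,v)\le(2+\ln M)H(u,v)$.
\end{lemma}

\paragraph{A rough clustering.}
Assume $k\ge2$. Run the $k$-means++ seeding algorithm on the weighted points $\sqrt p$. In time $O(ndk)$ it selects $h_1,\dots,h_k\in P$. Let $h(p)$ be the one nearest to $p$ under $H$, and put
\[
\Phi=\sum_{p\in P}w_pH(p,h(p)),\qquad \alpha=80(2+\ln k),\qquad U=4(2+\ln N)\Phi .
\]
The expectation of $\Phi$ is at most $8(2+\ln k)$ times the optimal $k$-means cost~\cite{AV07}. So with probability at least $0.9$,
\begin{equation}
\label{eq:rough}
\Phi\le\alpha\sum_{p\in P}w_pH(p,C)\quad\text{for every set $C$ of at most $k$ nonnegative vectors.}
\end{equation}
We assume this from now on. In particular $\Phi\le\alpha\,\opt$. If $\Phi=0$, the points $h_j$ are an optimal solution, so we also assume $\Phi>0$.

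Let $P_j=\{p:h(p)=h_j\}$ have mean $\bar p_j$. Every $p\in P_j$ satisfies $p\le N\bar p_j$. By~\eqref{eq:tri} and convexity, $\sum_{P_j}w_pH(p,\bar p_j)\le4\sum_{P_j}w_pH(p,h_j)$. Lemma~\ref{lem:compare} now gives $\opt\le U$, as in~\cite{CM08}.

\begin{definition}[Smoothed centers]
\label{def:smooth}
For $b\in\reals^d_{\ge0}$ let
\[
\rho_0=\frac1\Phi\sum_{p\in P}w_p\,\sigma(p,h(p)),\qquad
\rho_j(b)=\frac{\sigma(h_j,b)}{H(h_j,b)}\quad(1\le j\le k),
\]
where $\rho_j(b)=0$ if $b=h_j$. The \textbf{\emph{background}} of $b$ is $\rho(b)=\rho_0+\sum_{j}\rho_j(b)$. A \textbf{\emph{smoothed center}} is a vector $b+t\rho(b)$ with $t>0$.
\end{definition}

Note that $\|\rho(b)\|_1\le k+1$. Like the points of a cover in~\cite{NT20}, smoothed centers need not be feasible centers themselves.

\paragraph{Algorithm overview.}
Let $0<\eps\le1/5$, and set
\begin{equation}
\label{eq:param}
\eta=(\eps/k)^{c_0},\qquad \lambda=2+\ln(8/\eta),\qquad s=\lceil e^{1920\lambda/\eps}\rceil,\qquad m=\lceil 2s/\eta\rceil .
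\end{equation}
Here $c_0$ is an absolute constant, large enough that $56k^2\alpha\lambda\eta\le\eps/2$ for all $k$ and $\eps$. Both $s$ and $m$ are $(k/\eps)^{O(1/\eps)}$. The algorithm is shown in Fig.~\ref{fig:alg}. It draws one sample, lists the smoothed centers obtained from it at $O(\log N)$ scales, and chooses $k$ of them.

\begin{figure}[h]
\centering\small
\fbox{\begin{minipage}{0.88\textwidth}
\underline{$\textsc{SmoothCluster}(P,k,\eps)$:}
\begin{enumerate}\itemsep0pt
\item Compute $h_1,\dots,h_k$, $\Phi$, $U$ and $\rho_0$.
\item Draw a sequence $S$ of $m$ independent points from the distribution $q(p)=w_pH(p,h(p))/\Phi$.
\item $\base\gets$ the means of all multisets of $s$ points from $S\cup\{h_1,\dots,h_k\}$.
\item $\Gamma\gets\{\,b+\eta\tau\rho(b)\;:\;b\in\base,\ \tau=2^i\Phi/N\le10U,\ i=0,1,2,\dots\}$.
\item Choose an approximately cheapest $C\in\Gamma^k$ (Lemma~\ref{lem:select}).
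\item Assign each point to its cheapest center in $C$, and return the means of the clusters.
\end{enumerate}
\end{minipage}}
\caption{The approximation scheme for KL clustering.}
\label{fig:alg}
\end{figure}

Section~\ref{sec:sampling} shows that $\base$ contains good Hellinger approximations of the optimal centers. Section~\ref{sec:covering} shows that smoothing turns them into KL approximations. Section~\ref{sec:kl} combines the two, and Section~\ref{sec:hard} proves the lower bounds.

\section{Locating the means via sampling}
\label{sec:sampling}

The first lemma bounds the Hellinger error of a sample mean by a small fraction of the KL cost. The bound does not depend on the dimension.

\begin{lemma}
\label{lem:sample}
Let $p$ be a random nonnegative vector with finitely many values and mean $\mu$. Let $\hat\mu$ be the mean of $s\ge e^4$ independent copies of $p$. Then
\[
\E\,H(\mu,\hat\mu)\le\frac{24}{\ln s}\,\E\,D(p,\mu).
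\]
\end{lemma}

\begin{proof}
It suffices to treat one coordinate $X$, with mean $a>0$. Let $\kappa=\E\,\varphi(X,a)$ and $K=\sqrt s$. Write $X=Y+Z$ with $Y=\min\{X,Ka\}$, and let $r=\E Z$.

If $Z>0$, then $\varphi(X,a)\ge X(\ln K-1)\ge Z(\ln s)/4$. Hence $r\le4\kappa/\ln s$. By Lemma~\ref{lem:compare},
\[
(Y-a)^2=(\sqrt Y+\sqrt a)^2(\sqrt Y-\sqrt a)^2\le4Ka\,(\sqrt X-\sqrt a)^2\le4Ka\,\varphi(X,a),
\]
so $Y$ has variance at most $4Ka\kappa$.

Denote sample means by bars. We compare $\bar X=\bar Y+\bar Z$ with $\bar Y+r$, and the latter with $a=\E Y+r$. Using~\eqref{eq:tri} and $(\sqrt x-\sqrt a)^2\le(x-a)^2/a$, we get
\[
\bigl(\sqrt{\bar X}-\sqrt a\bigr)^2\le2|\bar Z-r|+\frac{2(\bar Y-\E Y)^2}{a}.
\]
The right side has expectation at most $4r+8K\kappa/s\le16\kappa/\ln s+8\kappa/\sqrt s\le24\kappa/\ln s$.
\end{proof}

Fix an optimal partition into nonempty clusters $A_i$, with weights $W_i$ and means $\mu_i$. The algorithm cannot sample from $A_i$ directly. However, each point of $A_i$ is either likely enough under $q$, or so close to $h(p)$ that it can be replaced by $h(p)$.

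\begin{lemma}
\label{lem:base}
With probability at least $0.89$, there are vectors $b_i\in\base$ such that
\[
\sum_iW_i\,H(\mu_i,b_i)\le\Bigl(\frac{480}{\ln s}+20k\alpha\eta\Bigr)\opt .
\]
\end{lemma}

\begin{proof}
Fix $i$. Call $p\in A_i$ \emph{near} if $H(p,h(p))\le\eta\Phi/W_i$, and \emph{far} otherwise. Let $f$ be the fraction of the weight of $A_i$ that is far. A far point has $q(p)\ge\eta w_p/W_i$.

For the analysis, extend $S$ to an infinite sequence of independent draws and process each draw $p$ as follows. If $p$ is a far point of $A_i$, emit it with probability $\eta w_p/(W_iq(p))$. If nothing has been emitted for this draw, then with probability $\eta(1-f)/(1-\eta f)$ emit a fresh near point of $A_i$, chosen in proportion to weight. Each draw then emits each $p\in A_i$ with probability exactly $\eta w_p/W_i$. So the first $s$ emitted points are independent samples from $A_i$. Let $\hat\mu_i$ be their mean.

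Replace every near point $p$ among them by $h(p)$, and let $b_i$ be the new mean. By convexity, $H(\hat\mu_i,b_i)\le\eta\Phi/W_i$. Lemma~\ref{lem:sample} and~\eqref{eq:tri} give
\[
\E\sum_iW_iH(\mu_i,b_i)\le\frac{48}{\ln s}\,\opt+2k\eta\Phi\le\Bigl(\frac{48}{\ln s}+2k\alpha\eta\Bigr)\opt .
\]
By Markov's inequality, the claimed bound holds with probability at least $0.9$.

Finally, $b_i\in\base$ if the first $m$ draws emit at least $s$ points. Since $\eta m\ge2s$, the Chernoff bound shows that this fails for some $i$ with probability at most $ke^{-s/4}\le0.01$.
\end{proof}

\section{Covering the missing mass}
\label{sec:covering}

A vector $b$ that is close to $\mu$ under $H$ may still have $D(\mu,b)=\infty$. We show that the background of $b$ covers whatever $b$ lacks. The statement holds for every subset of $P$, so the algorithm only has to guess one number $\tau$ per cluster.

\begin{lemma}
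\label{lem:cover}
Let $A\subseteq P$ have weight $W>0$ and mean $\mu$, and let $b\in\reals^d_{\ge0}$. If
\begin{equation}
\label{eq:scale}
\tau W\ge\Phi+\sum_{p\in A}w_pH(p,b),
\end{equation}
then $\mu\le4b+8\tau\rho(b)$.
\end{lemma}

\begin{proof}
Applying the last inequality of~\eqref{eq:tri} twice gives
\[
p\le4b+4\sigma(h(p),b)+2\sigma(p,h(p)).
\]
We take the weighted average over $A$. All vectors $\sigma(p,h(p))$ are nonnegative, so the last term averages to at most $2(\Phi/W)\rho_0\le2\tau\rho_0$.

Let $\theta_j$ be the fraction of the weight of $A$ that lies in $P_j$. The middle term averages to $4\sum_j\theta_jH(h_j,b)\rho_j(b)$. By~\eqref{eq:tri} and~\eqref{eq:scale},
\[
\sum_j\theta_jH(h_j,b)\le\frac2W\sum_{p\in A}w_p\bigl(H(h(p),p)+H(p,b)\bigr)\le2\tau .
\]
Hence each $\rho_j(b)$ has coefficient at most $8\tau$.
\end{proof}

\begin{corollary}
\label{cor:cover}
Under the hypothesis of Lemma~\ref{lem:cover}, the smoothed center $c=b+\eta\tau\rho(b)$ satisfies
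\[
D(\mu,c)\le2\lambda\bigl(H(\mu,b)+(k+1)\eta\tau\bigr).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:cover} gives $\mu\le(8/\eta)c$, so $D(\mu,c)\le\lambda H(\mu,c)$ by Lemma~\ref{lem:compare}. By~\eqref{eq:tri}, $H(\mu,c)\le2H(\mu,b)+2\|c-b\|_1$, and $\|c-b\|_1\le(k+1)\eta\tau$.
\end{proof}

\section{Clustering under the KL divergence}
\label{sec:kl}

We now show that the list $\Gamma$ contains a good solution.

\begin{lemma}
\label{lem:list}
With probability at least $0.89$, some $C\in\Gamma^k$ has $\cost(C)\le(1+\eps)\opt$.
\end{lemma}

\begin{proof}
Take the vectors $b_i$ of Lemma~\ref{lem:base}. By~\eqref{eq:param}, $\sum_iW_iH(\mu_i,b_i)\le\opt$. So for each $i$,
\[
\sum_{p\in A_i}w_pH(p,b_i)\le2\sum_{p\in A_i}w_pD(p,\mu_i)+2W_iH(\mu_i,b_i)\le4\,\opt .
\]
Put $T=\Phi+4\,\opt$. Then $T\le2\alpha\,\opt$ and $\Phi/N\le T/W_i\le5U$. Step~4 therefore uses a scale $\tau_i$ with $T\le\tau_iW_i\le2T$, and this scale satisfies~\eqref{eq:scale}. Let $c_i=b_i+\eta\tau_i\rho(b_i)$. By~\eqref{eq:mean} and Corollary~\ref{cor:cover}, the cost of the centers $c_i$ exceeds $\opt$ by at most
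\begin{align*}
\sum_iW_iD(\mu_i,c_i)&\le2\lambda\Bigl(\sum_iW_iH(\mu_i,b_i)+2k(k+1)\eta T\Bigr)\\
&\le\lambda\Bigl(\frac{960}{\ln s}+56k^2\alpha\eta\Bigr)\opt\le\eps\,\opt .\qedhere
\end{align*}
\end{proof}

Evaluating all of $\Gamma^k$ on $P$ already gives an approximation scheme. To obtain linear time, we evaluate the candidates on a second sample. The proof of the next lemma is in Appendix~\ref{app:select}.

\begin{lemma}
\label{lem:select}
Suppose that some member of $\Gamma^k$ costs at most $(1+\eps)\opt$. With probability at least $0.9$, a member of cost at most $(1+4\eps)\opt$ can be found by evaluating each member on a common weighted sample of $O(k^2\alpha\eps^{-2}\log(N/\eta)\log|\Gamma|)$ points.
\end{lemma}

\begin{theorem}
\label{thm:main}
Let $0<\eps\le1/5$. For any instance of KL clustering, with probability at least $2/3$, \textsc{SmoothCluster} returns a $(1+4\eps)$-approximate solution. Its running time is
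\[
O(ndk)+d\cdot2^{(k/\eps)^{O(1/\eps)}}\cdot(\log N)^{k+2}.
\]
For unit weights this is at most $2^{(k/\eps)^{O(1/\eps)}}nd$. For weights given in binary it is polynomial in the input length when $k$ and $\eps$ are constant.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:rough} and Lemmas~\ref{lem:list} and~\ref{lem:select} fail with total probability at most $0.31$. Step~6 does not increase the cost, by~\eqref{eq:mean}. Steps~1 and~6 take time $O(ndk)$, which also suffices to prepare the two sampling distributions. We have $|\Gamma|=(m+k)^s\cdot O(\log N)$, and evaluating one tuple on one point takes time $O(kd)$. This gives the stated bound. For $N=n$, use $(\log n)^{k+2}\le n+k^{O(k)}$.
\end{proof}

The \emph{entropy impurity} of a partition is $\sum_iW_i\,\Ent(\mu_i)$, where $\Ent$ is the Shannon entropy in nats. It equals the KL cost of the partition plus the fixed nonnegative number $\sum_pw_p\Ent(p)$. Theorem~\ref{thm:main} therefore implies the following.

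\begin{corollary}
A partition into $k$ clusters whose entropy impurity is within a factor $1+4\eps$ of the minimum can be computed with the probability and running time of Theorem~\ref{thm:main}.
\end{corollary}

\section{Hardness of clustering under the KL divergence}
\label{sec:hard}

We prove two lower bounds. The first concerns the case where $k$ is not fixed.

\begin{theorem}
\label{thm:hard}
Let $k$ be part of the input.
\begin{enumerate}
\item[(a)] With unit weights, it is NP-hard to approximate KL clustering within any constant factor.
\item[(b)] With weights given in binary, it is NP-hard to approximate KL clustering within $(\log n)^c$, for every constant $c$. Unless NP has quasi-polynomial time algorithms, no polynomial time algorithm achieves the factor $2^{(\log n)^{1-\delta}}$ for any constant $\delta\in(0,1)$.
\end{enumerate}
\end{theorem}

We reduce from dominating set. The graph has $\nu$ vertices, closed neighborhoods $\nb(i)$ of size at most $\Delta$, where $\Delta\ge4$, and domination number $\gamma\ge\nu/\Delta$. We use two known facts. It is NP-hard to estimate $\gamma$ within a factor $c'\ln\nu$, for some constant $c'>0$~\cite{RS97}. For every large constant $\Delta$, it is NP-hard to approximate a minimum dominating set within $\ln\Delta-O(\ln\ln\Delta)$~\cite{CC08}.

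\paragraph{Two observations.}
Suppose a cluster contains a point of weight $w$ that has value $t$ in some coordinate, and a point of weight $w'$ that has value $0$ there. By~\eqref{eq:mean}, in this coordinate the two points together pay at least
\begin{equation}
\label{eq:pair}
t\,w\ln(1+w'/w),
\end{equation}
with equality if they form the whole cluster. This quantity is increasing in $w$ and $w'$, and is at most $tw'$.

Next, we may use nonnegative vectors with $\|p\|_1\le2\Delta$ in place of probability vectors. Map $p$ to $(\zeta p,\,1-\zeta\|p\|_1)$, where $\zeta=1/(4N\Delta^2)$. The cost of a partition in the old coordinates is multiplied by $\zeta$. Since $\varphi(a,b)\le(a-b)^2/b$, the new coordinate adds at most $8N\zeta^2\Delta^2=2\zeta$. So, after division by $\zeta$, the cost of every partition grows by an amount between $0$ and $2$.

\paragraph{The construction.}
Each vertex will have a \emph{site} with one spare center. The spare center can serve the site itself, or the clients of the neighboring vertices, but not both. A \emph{guard} keeps it from leaving the site. Part~(a) uses one level of this construction. Part~(b) amplifies the gap in the usual way, by substituting the construction into itself.

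The parameters are positive integers $r$, $R$ and $Q\ge\max\{R,\Delta,16\}$, with $Q\ge\nu$ if $r\ge2$. Let $L_\ell=Q^{2(r-\ell)+1}$. For $0\le\ell\le r$ we define an instance $I_\ell$ with $k_\ell$ centers and optimum $\opt_\ell$. Its points are \emph{light}, with weight $1$, or \emph{heavy}, with weight at least $2^{L_\ell}$.

The instance $I_0$ has one coordinate, a heavy point $0$ of weight $2^{L_0}$, a light point $R/L_0$, and $k_0=1$. By~\eqref{eq:pair}, $R/2\le\opt_0\le R$.

For $\ell\ge1$ write
\[
L=L_\ell,\qquad G=2^L,\qquad F=2^{QL},\qquad u=\frac1L,\qquad v=\frac1{QLG}.
\]
Keep the coordinates of $I_{\ell-1}$, and add three coordinates for each vertex $i$, with unit vectors $x_i,y_i,z_i$. Let $a_i=y_i+\sum_{j\in\nb(i)}x_j$. For each vertex $i$, the instance $I_\ell$ contains:
\begin{itemize}\itemsep0pt
\item a \emph{copy} of $I_{\ell-1}$, in which a point $p$ of weight $w$ becomes $a_i+p/F$ of weight $Fw$;
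\item a \emph{guard} $g_i=a_i+v\sum_{j\in\nb(i)}z_j$ of weight $G$;
\item a \emph{client} $e_i=x_i+uz_i$ of weight $1$.
\end{itemize}
The copy and the guard form \emph{site} $i$. The heavy points of $I_\ell$ are the points of the sites, and its light points are the clients. We set $k_\ell=\nu(k_{\ell-1}+1)$. Every point has $\ell_1$-norm at most $2\Delta$, and every light point has $\ell_1$-norm at most $2$. Since $\varphi$ is homogeneous, a partition of a copy costs the same as the corresponding partition of $I_{\ell-1}$.

Let $C_\ell$ be the least cost of a partition of $I_\ell$ into at most $k_\ell+1$ clusters, one of which is the set of light points. Thus $C_0=0$.

\begin{lemma}
\label{lem:complete}
For $1\le\ell\le r$,
\[
\opt_\ell\le\gamma\,\opt_{\ell-1}+\nu(C_{\ell-1}+2\Delta+4),\qquad
C_\ell\le\nu(C_{\ell-1}+\Delta+1+2\ln\nu).
\]
\end{lemma}

\begin{proof}
A site can be split into $k_{\ell-1}+1$ clusters in two ways. The first is to partition the copy at cost $C_{\ell-1}$ and add the guard to the cluster of copied light points. That cluster has weight at most $QF$. By~\eqref{eq:mean}, the extra cost is that of the pair formed by its mean and the guard. By~\eqref{eq:pair}, this is at most $vG\ln(1+QF/G)\le vG\ln F\le1$ in each of at most $\Delta$ coordinates $z_j$, and at most $2G/F\le1$ in all old coordinates together. The total is at most $C_{\ell-1}+\Delta+1$. The second way is to partition the copy optimally and give the guard its own center, at cost $\opt_{\ell-1}$.

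For the first bound, use the second way on a minimum dominating set and the first way elsewhere. Each client $e_j$ is served by a center $g_i$ with $j\in\nb(i)$, at cost
\[
D(e_j,g_i)\le\Delta+\Delta v+u\ln(u/v)\le\Delta+3 .
\]
For the second bound, use the first way everywhere. The clients form one further cluster, of cost $\nu(1+u)\ln\nu$.
\end{proof}

For the converse, consider any partition of $I_\ell$, where $\ell\ge1$. A site is \emph{broken} if it shares a cluster with another site, or if its points together pay at least $Q/2$. An unbroken site is \emph{off} if its guard shares a cluster with a point of its copy, and \emph{on} otherwise.

\begin{lemma}
\label{lem:sound}
Let $1\le\ell\le r$, and let a partition of $I_\ell$ into any number of clusters have cost $K$.
\begin{enumerate}\itemsep0pt
\item[(i)] At most $3K/Q$ sites are broken, and none is broken if $K<Q/2$.
\item[(ii)] An unbroken site meets at least $k_{\ell-1}+1$ clusters. If it is on and meets exactly that many, then its points pay at least $\opt_{\ell-1}$.
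\item[(iii)] If every site in $\nb(j)$ is off and the cluster of $e_j$ contains a point of some site, then $e_j$ pays at least $Q/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $I_\ell$ \emph{rigid} if every partition of cost less than $Q/2$ has at least $k_\ell$ clusters that contain heavy points. Clearly $I_0$ is rigid, and (i) and~(ii) imply that $I_\ell$ is rigid. So by induction we may assume that $I_{\ell-1}$ is rigid.

(i) If site $i$ shares a cluster with another site, then by~\eqref{eq:pair} the coordinate $y_i$ costs at least $G\ln2\ge Q$. There are at most $K/Q$ such sites. At most $2K/Q$ sites pay $Q/2$ or more.

(ii) By~\eqref{eq:mean}, the partition induced on the copy costs less than $Q/2$. Hence at least $k_{\ell-1}$ clusters contain copied heavy points. The guard lies in none of them, since otherwise the coordinate $z_i$ would cost the site at least $vG\,L_{\ell-1}\ln2=Q\ln2>Q/2$. If the site is on and meets exactly $k_{\ell-1}+1$ clusters, then its copy is partitioned into $k_{\ell-1}$ clusters and pays at least $\opt_{\ell-1}$.

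(iii) Suppose the cluster of $e_j$ meets a site $i\in\nb(j)$. Since that site is off, the cluster contains a point of its copy, and so has weight at least $F$. It meets no other site. Its mean in the coordinate $z_j$ is therefore at most $(vG+u)/F\le2u/F$, and $e_j$ pays at least $u(\ln(F/2)-1)\ge Q/2$.

Otherwise, $e_j$ is the only point of its cluster that is nonzero in the coordinate $x_j$. The cluster has weight at least $G$, so $e_j$ pays at least $\ln G-1\ge Q/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(a) Let $\Delta$ be a large constant, and take $r=1$, $R=\Delta^2$ and $Q=2^R$. All weights are constants, so they can be replaced by repeated points. Given any centers, we assign equal points to the same center. By Lemma~\ref{lem:complete},
\[
\opt_1\le\gamma R+3\nu\Delta\le4\gamma R .
\]

Conversely, take a partition into at most $k_1=2\nu$ clusters, with cost $K$ and with $f\le3K/Q$ broken sites. Every unbroken site uses at least two clusters that meet no other site. So the number of unbroken sites that use more than two, plus the number of clusters consisting only of clients, is at most $2f$. By Lemma~\ref{lem:sound}(ii), the set $J$ of sites that are broken or on has size at most $3f+2K/R\le3K/R$.

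Let $j$ be a vertex not dominated by $J$. If the cluster of $e_j$ meets a site, then $e_j$ pays at least $Q/2\ge R/4$. If the cluster consists of at least $\sqrt Q$ clients, then in the coordinate $x_j$ the client pays at least $\ln\sqrt Q-1\ge R/4$. These two cases account for at most $4K/R$ vertices. At most $2f\sqrt Q\le6K/\sqrt Q\le K/R$ vertices remain. Adding all undominated vertices to $J$ gives a dominating set of size at most $8K/R$.

Including the additive error from normalization, an approximation ratio $\beta$ for KL clustering yields a dominating set of size at most $8\beta(4\gamma R+2)/R\le33\beta\gamma$. Since $\Delta$ can be any large constant, part~(a) follows.

(b) Take $\Delta=\nu$, $R=4r\nu^{r+1}$ and $Q=8\nu^rR$. Both $C_\ell$ and $\opt_\ell-\gamma\,\opt_{\ell-1}$ are at most $\nu(C_{\ell-1}+3\nu)$ by Lemma~\ref{lem:complete}. By induction this is at most $3(\nu^2+\dots+\nu^{\ell+1})\le4\nu^{\ell+1}$. Hence
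\[
\opt_\ell\le\gamma^\ell R+4\ell\nu^{\ell+1}\le2\gamma^\ell R<Q/2 .
\]
So no site is broken in an optimal partition of $I_\ell$. By Lemma~\ref{lem:sound}(ii), each site meets exactly $k_{\ell-1}+1$ clusters, and every cluster meets a site. By~(iii), the sites that are on form a dominating set. Thus $\opt_\ell\ge\gamma\,\opt_{\ell-1}$, and
\[
\gamma^rR/2\le\opt_r\le2\gamma^rR .
\]
Including the error from normalization, a ratio $\beta$ for $I_r$ estimates $\gamma$ within a factor $(6\beta)^{1/r}$.

The instance has $n\le2(2\nu)^r$ points, and its numbers have $Q^{O(r)}=\nu^{O(r^2)}$ bits. If $\beta=(\log n)^c$, take a constant $r>c$. The reduction is then polynomial, and the factor is $o(\log\nu)$. If $\beta=2^{(\log n)^{1-\delta}}$, take $r=\lceil(\log\nu)^{1/\delta}\rceil$. The reduction is then quasi-polynomial, and the factor is $O(1)$.
\end{proof}

The second lower bound concerns the dependence on $\eps$. For constant $k$, the dependence in Theorem~\ref{thm:main} is $2^{2^{O(\eps^{-1}\log(1/\eps))}}$. The next theorem, proved in Appendix~\ref{app:eps}, matches it up to the logarithm.

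\begin{theorem}
\label{thm:eps}
There is a constant $c>0$ such that KL clustering with $k=3$ and unit weights is NP-hard to approximate within $1+c/\ln d$. Consequently, there is no $(1+\eps)$-approximation with running time $2^{2^{o(1/\eps)}}(nd)^{O(1)}$, unless \textsc{3SAT} formulas of size $t$ can be decided in time $2^{t^{o(1)}}$ (with randomization, if the approximation uses it).
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

Restricting the centers to smoothed sample means gives an approximation scheme for KL clustering with constant $k$, on arbitrary distributions. When $k$ is part of the input, there is no constant factor approximation unless $\mathrm{P}=\mathrm{NP}$.

We have not determined the best ratio for unit weights and arbitrary $k$. It is superconstant by Theorem~\ref{thm:hard} and $O(\log n)$ by~\cite{CM08}. We also do not know whether the factor $(\log N)^{k+2}$ can be avoided for very large weights, or whether Theorem~\ref{thm:eps} holds for $k=2$. Finally, Theorem~\ref{thm:hard} does not apply to entropy impurity, for which a constant factor may still be possible.

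\begin{thebibliography}{99}
\small
\bibitem{AB09} M.~R. Ackermann and J.~Bl\"omer. Coresets and approximate clustering for Bregman divergences. \emph{SODA}, 2009.
\bibitem{ABS11} M.~R. Ackermann, J.~Bl\"omer, and C.~Scholz. Hardness and non-approximability of Bregman clustering problems. \emph{Electronic Colloquium on Computational Complexity}, 2011.
\bibitem{ABS10} M.~R. Ackermann, J.~Bl\"omer, and C.~Sohler. Clustering for metric and nonmetric distance measures. \emph{ACM Trans. Algorithms}, 6(4), 2010. Preliminary version in \emph{SODA}, 2008.
\bibitem{AV07} D.~Arthur and S.~Vassilvitskii. $k$-means++: The advantages of careful seeding. \emph{SODA}, 2007.
\bibitem{BMDG05} A.~Banerjee, S.~Merugu, I.~S. Dhillon, and J.~Ghosh. Clustering with Bregman divergences. \emph{J. Mach. Learn. Res.}, 6, 2005.
\bibitem{BJK18} A.~Bhattacharya, R.~Jaiswal, and A.~Kumar. Faster algorithms for the constrained $k$-means problem. \emph{Theory Comput. Syst.}, 62(1), 2018.
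\bibitem{BM98} L.~Birg\'e and P.~Massart. Minimum contrast estimators on sieves: Exponential bounds and rates of convergence. \emph{Bernoulli}, 4(3), 1998.
\bibitem{BDKN92} D.~Burshtein, V.~Della Pietra, D.~Kanevsky, and A.~N\'adas. Minimum impurity partitions. \emph{Ann. Statist.}, 20(3), 1992.
\bibitem{CM08} K.~Chaudhuri and A.~McGregor. Finding metric structure in information theoretic clustering. \emph{COLT}, 2008.
\bibitem{CC08} M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a. Approximation hardness of dominating set problems in bounded degree graphs. \emph{Inform. and Comput.}, 206(11), 2008.
\bibitem{CL21} F.~Cicalese and E.~Laber. Information theoretical clustering is hard to approximate. \emph{IEEE Trans. Inform. Theory}, 67(1), 2021.
\bibitem{CLM19} F.~Cicalese, E.~Laber, and L.~Murtinho. New results on information theoretic clustering. \emph{ICML}, 2019.
\bibitem{DJPSY94} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.}, 23(4), 1994.
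\bibitem{DMK03} I.~S. Dhillon, S.~Mallela, and R.~Kumar. A divisive information-theoretic feature clustering algorithm for text classification. \emph{J. Mach. Learn. Res.}, 3, 2003.
\bibitem{H01} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.
\bibitem{KY14} B.~M. Kurkoski and H.~Yagi. Quantization of binary-input discrete memoryless channels. \emph{IEEE Trans. Inform. Theory}, 60(8), 2014.
\bibitem{LMP18} E.~Laber, M.~Molinaro, and F.~Mello Pereira. Binary partitions with approximate minimum impurity. \emph{ICML}, 2018.
\bibitem{LS10} M.~Langberg and L.~J. Schulman. Universal $\eps$-approximators for integrals. \emph{SODA}, 2010.
\bibitem{NT20} A.~Nath and E.~Taylor. $k$-Median clustering under discrete Fr\'echet and Hausdorff distances. \emph{SoCG}, 2020.
\bibitem{PTL93} F.~Pereira, N.~Tishby, and L.~Lee. Distributional clustering of English words. \emph{ACL}, 1993.
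\bibitem{RS97} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. \emph{STOC}, 1997.
\bibitem{YB99} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.}, 27(5), 1999.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:compare}}
\label{app:compare}

It suffices to treat one coordinate. The cases with a zero are immediate. By homogeneity we may compare $\varphi(y^2,1)=2y^2\ln y-y^2+1$ with $(y-1)^2$, for $y>0$. The inequality $\ln y\ge1-1/y$ gives $\varphi(y^2,1)\ge(y-1)^2$.

For $y\le1$, the inequality $\ln y\le(y-1)-(y-1)^2/2$ gives
\[
\varphi(y^2,1)\le(1+2y-y^2)(y-1)^2\le2(y-1)^2 .
\]
For $y\ge1$, the bound $\varphi(y^2,1)\le(2+\ln y^2)(y-1)^2$ is equivalent to $2(2y-1)\ln y\le(y-1)(3y-1)$. This follows from $\ln y\le(y^2-1)/(2y)$ and $(2y-1)(y+1)\le y(3y-1)$. \qed

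\section{Proof of Lemma~\ref{lem:select}}
\label{app:select}

For $C\in\Gamma^k$ define the truncated quantities
\[
\bar D(p,C)=\min\{D(p,C),2U\},\qquad \bar H(p,C)=\min\{H(p,C),2U\},\qquad \Psi(C)=\sum_pw_p\bar D(p,C).
\]
We first show that $\bar H\le\bar D\le\lambda'\bar H$, where $\lambda'=O(\log(N/\eta))$. Only the upper bound in the case $H(p,C)<2U$ needs proof. Let $c=b+\eta\tau\rho(b)$ be the center in $C$ nearest to $p$ under $H$. Since $(k+1)\eta\le1$ and $\tau\le10U$, we have $H(p,b)\le4U+2(k+1)\eta\tau\le24U$. Lemma~\ref{lem:cover}, applied to $\{p\}$ at scale $25U$, gives
\[
p\le4b+200U\rho(b)\le\frac{200\,UN}{\eta\Phi}\,c=\frac{800(2+\ln N)N}{\eta}\,c .
\]
Lemma~\ref{lem:compare} gives the claim.

Next, $\Phi\le\alpha\Psi(C)$. Indeed, if some point has $H(p,C)\ge2U$, then $\Psi(C)\ge2U\ge\Phi$. Otherwise the bound follows from~\eqref{eq:rough}.

Let $V_j$ be the weight of $P_j$. For $p,p'\in P_j$,
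\[
\bar H(p,C)\le3\bigl(H(p,h_j)+H(h_j,p')+\bar H(p',C)\bigr).
\]
Averaging over $p'\in P_j$, we get
\[
w_p\bar D(p,C)\le3\lambda'(\alpha+1)\Bigl(q(p)+\frac{w_p}{V_j}\Bigr)\Psi(C).
\]
Draw $p$ from the distribution $\pi(p)=(q(p)+w_p/V_j)/(k+1)$, where $p\in P_j$. The variable $w_p\bar D(p,C)/\pi(p)$ has mean $\Psi(C)$, and lies between $0$ and $O(k\alpha\lambda')\Psi(C)$. By the Chernoff bound and a union bound over $\Gamma^k$, the stated number of samples estimates every $\Psi(C)$ within a factor $1\pm\eps$, with probability at least $0.9$.

Let $C$ have the smallest estimate. Since $\Psi\le\cost$,
\[
\Psi(C)\le\frac{(1+\eps)^2}{1-\eps}\,\opt\le(1+4\eps)\,\opt<2U .
\]
All weights are at least $1$, so no term of $\Psi(C)$ is truncated. Hence $\cost(C)=\Psi(C)$. \qed

\section{Proof of Theorem~\ref{thm:eps}}
\label{app:eps}

A \emph{three-way cut} of a multigraph with three terminals is a coloring of its vertices with three colors in which the terminals get different colors. Its size is the number of edges whose ends have different colors. Dahlhaus et al.~\cite{DJPSY94} reduce maximum cut to minimum three-way cut with one gadget of constant size per edge, so that the two optima add up to a fixed multiple of the original number of edges. Combined with the APX-hardness of maximum cut~\cite{H01}, this gives a constant $\delta\in(0,1)$ with the following property. Given a multigraph with $M$ edges and an integer $t\le M$, it is NP-hard to decide whether the minimum three-way cut is at most $t$ or at least $t+\delta M$.

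Take three copies of the multigraph, and identify terminal $j$ of copy $i$ with a common terminal $j+i\bmod3$. This triples $M$ and the optimum, and we triple $t$ as well. We may therefore assume that the instance has a rotational symmetry of order three, and an optimal coloring whose colors are permuted cyclically by the rotation.

\paragraph{The instance.}
Let $B$ be an integer constant with $\delta\ln B\ge34$ and $0.6B\ge2\ln B$. The coordinates are the vertices, and we may assume that none is isolated. For each vertex $v$, include the point mass at $v$. Its weight is $4BM$ if $v$ is a terminal, and $B\deg(v)$ otherwise. For each edge, include the uniform distribution on its two ends, with weight $2$. Then $12BM\le N\le16BM$. As before, the weights can be replaced by repeated points.

Choose a point $p$ in proportion to its weight, and draw $X$ from $p$. Given a partition into three clusters, let $Z$ be the cluster of $p$. In terms of mutual information, the cost of the partition is
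\begin{equation}
\label{eq:info}
N\bigl(I(X;p)-I(X;Z)\bigr)=K_0+N\bigl(\ln3-\Ent(Z)\bigr)+N\,\Ent(Z\mid X),
\end{equation}
where $K_0=N(I(X;p)-\ln3)\le N\ln d$ does not depend on the partition. Let $m_{v,i}$ be the sum of $w_pp_v$ over cluster $i$, and let $m_v=\sum_im_{v,i}$. Then
\[
N\,\Ent(Z\mid X)=\sum_v\sum_im_{v,i}\ln(m_v/m_{v,i}).
\]
Color each vertex by the cluster of its point mass. Let $j_v$ be the number of edges at $v$ whose points lie in a different cluster from that point mass. Then $j_v$ is exactly the part of $m_v$ that lies in the other two clusters.

\paragraph{Small cut.}
Suppose the minimum cut is at most $t$. Take a symmetric optimal coloring. Put each edge in the cluster of one of its ends, consistently with the rotation. Then $\Ent(Z)=\ln3$ and $\sum_vj_v\le t$. The contribution of $v$ to $N\,\Ent(Z\mid X)$ is at most
\[
j_v+j_v\ln(2m_v/j_v)\le j_v+j_v\ln B+2m_v/B .
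\]
So the cost is at most $Y=K_0+t\ln B+33M$.

\paragraph{Large cut.}
Suppose the minimum cut is at least $t+\delta M$, and consider any partition. If two terminals have the same color, then one cluster has at least half of the weight. In that case $\Ent(Z)\le\frac32\ln2<\ln3-0.05$, and the second term of~\eqref{eq:info} is at least $0.6BM\ge(t+\delta M)\ln B$.

Otherwise the coloring is a three-way cut, so $\sum_vj_v\ge t+\delta M$. Since $m_v\ge Bj_v$, each vertex contributes at least $j_v\ln B$ to the third term of~\eqref{eq:info}. In both cases, the cost is at least $K_0+(t+\delta M)\ln B\ge Y+M$.

Since $Y=O(M\ln d)$, a ratio of $1+c/\ln d$ distinguishes small cuts from large ones when $c$ is a small enough constant. For the last statement of the theorem, take $\eps=c/\ln d$. Then $2^{2^{o(1/\eps)}}=2^{d^{o(1)}}$, and $d$ is polynomial in the size of the formula from which the reduction starts. \qed

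\end{document}
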